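\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}{\overline{\rho}}
\newcommand{\bb}{\overline{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
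\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\title{Sharp concentration bounds for stochastic systems with $W^{-1,2}$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson and Zitridis proved exponential concentration for the empirical measure of weakly interacting diffusions when the kernel and its divergence lie in $W^{-1,\infty}$. We replace this space by $W^{-1,2}$, under a one-sided condition on the divergence, and show that the exponent $2$ cannot be lowered. The estimate applies to every event: its probability for the particle system is at most twice a fixed power of its probability for i.i.d.\ samples of the limit. For divergence-free drifts the comparison holds in both directions and uniformly in time. We deduce Wasserstein concentration bounds with the optimal exponent. The same upper bounds hold, above a polynomially small threshold, for every divergence-free kernel in $L^r$ with $r>1$.
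\end{abstract}

\maketitle

\section{Introduction}

\subsection{Particle systems and concentration}

For $N\ge2$, consider the particles on the flat torus $\T^d$ given by
\begin{equation}\label{system}
dX^i_t=b^i(\bX_t)\,dt+\sqrt2\,dW^i_t,\qquad b^i(\bx)=F(x^i)+\frac1N\sum_{j\ne i}K(x^i-x^j),\qquad \bX_0\sim\rho_0^{\otimes N},
\end{equation}
with independent Brownian motions $W^i$. Their joint law $\rho^N_t$ formally solves the Liouville equation
\begin{equation}\label{liouville}
\partial_t\rho^N=\cL\rho^N:=\sum_{i=1}^N\big(\Delta_{x^i}\rho^N-\dv_{x^i}(b^i\rho^N)\big),\qquad \rho^N_0=\rho_0^{\otimes N}.
\end{equation}
Write $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$. For large $N$ one expects $m^N_{\bX_t}$ to be close to the solution of
\begin{equation}\label{limit}
\partial_t\br=\Delta\br-\dv(\bb\,\br),\qquad \bb=F+K*\br,\qquad \br_0=\rho_0 .
\end{equation}
We set $\br^N_t=\br_t^{\otimes N}$ and, with $\bd_p$ the $p$-Wasserstein distance,
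\[
A^p_{t,\eps}=\{\bx\in\T^{dN}:\ \bd_p(m^N_{\bx},\br_t)>\eps\}.
\]

Exponential bounds on $\rho^N_t(A^p_{t,\eps})$ for regular kernels can be found in \cite{BGV,DLR}. Our starting point is the work of Jackson and Zitridis \cite{JZ} on singular kernels. They showed that a controlled version of the relative entropy estimate of Jabin and Wang \cite{JW} implies
\begin{equation}\label{JZbound}
\rho^N_T(A^p_{T,\eps})\le Ce^{-Na_p(\eps)/C}.
\end{equation}
Here $a_p$ is the i.i.d.\ rate of Fournier and Guillin \cite{FG}: it equals $\eps^{\max(2p,d)}$, divided by $\log^2(2+\eps^{-p})$ if $2p=d$. They verified the controlled estimate for $K\in L^1$ with $K,\dv K\in W^{-1,\infty}$, for $F\in C^{1,\beta}$, and for positive $\rho_0\in C^{2,\beta}$ \cite[Theorem 1.1 and Proposition 1.6]{JZ}. They also observed that the methods of \cite{GLM} make the bound uniform in time for the planar vortex model.

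The space $W^{-1,\infty}$ scales like $|x|^{-1}$, which is critical with respect to the noise. Large deviation principles are known for subcritical kernels \cite{HHMT}. For repulsive Riesz interactions, the modulated energy gives large deviations, concentration estimates and sharp mean field rates \cite{HC,DGR}. For general supercritical kernels, the results we know concern marginals and correlations rather than rare events. In particular, \cite{BBJS} bounds the marginals in $L^2$ for divergence-free $K\in W^{-1,2}$ at high temperature, and \cite{DJ} estimates correlations for square-integrable forces. Related bounds on marginals in $\chi^2$ or R\'enyi divergence, for less singular kernels, appear in \cite{HR,Wan,Zha}.

\subsection{Our results}

The following is in force throughout.

\begin{assumption}\label{ass.data}
The density $\rho_0$ is Lipschitz and strictly positive, and $F,\dv F\in L^\infty$.
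\end{assumption}

Our main class of kernels is the following one.

\begin{assumption}\label{ass.K}
We have $K,\dv K\in W^{-1,2}$, and for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{form}
-\int_{\T^d}(\dv K)\,u^2\le\eta\|Du\|_2^2+C_\eta\|u\|_2^2\qquad\text{for all }u\in C^\infty(\T^d).
\end{equation}
\end{assumption}

There is no smallness condition, and $K$ need not be a function. As in \cite{JZ}, we denote by $\rho^{N,\delta}$ and $\br^\delta$ the solutions of \eqref{liouville} and \eqref{limit} with $F$ and $K$ mollified at scale $\delta$, and we call the limits of $\rho^{N,\delta}$ admissible solutions. Proposition \ref{prop.pde} shows that they exist and that \eqref{limit} is well posed.

\begin{theorem}\label{thm.main}
Let Assumption \ref{ass.K} hold and let $T>0$. There is $\theta\in(0,1)$ such that the following hold for all $N\ge2$, all admissible solutions $\rho^N$, all $t\le T$ and all Borel sets $A\subset\T^{dN}$.
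\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{dom}
\rho^N_t(A)\le2\,\br^N_t(A)^\theta.
\end{equation}
\item[(ii)] If $-K$ also satisfies \eqref{form}, then $\br^N_t(A)\le2\,\rho^N_t(A)^\theta$.
\item[(iii)] If $\dv K=\dv F=0$, then $\theta$ in (i) and (ii) can be chosen independent of $T$.
\end{enumerate}
The same statements hold for $\rho^{N,\delta}$ and $(\br^\delta)^{\otimes N}$, uniformly in $\delta$.
\end{theorem}

Every exponential tail bound for i.i.d.\ samples therefore passes to the particle system. In particular, \cite[Theorem 2]{FG} gives \eqref{JZbound}. Since $\br_t$ is bounded above and below, a better rate is available. Put
\[
\gamma=\max\Big\{2,\frac{pd}{p+d}\Big\},\qquad
\eps_N=\begin{cases}N^{-1/2},&d=1,\\ (\log N/N)^{1/2},&d=2,\\ N^{-1/d},&d\ge3.\end{cases}
\]
Here $\eps_N$ is the usual size of the sampling error, and $\gamma<\max(2p,d)$ unless $p=1$ and $d\le2$.

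\begin{theorem}\label{thm.conc}
Let Assumption \ref{ass.K} hold, and let $T>0$ and $1\le p<\infty$. There is $C$ such that every admissible solution satisfies
\begin{equation}\label{conc}
\rho^N_t(A^p_{t,\eps})\le2e^{-N\eps^\gamma/C}
\end{equation}
for $N\ge2$, $t\le T$ and $\eps\ge C\eps_N$. In case (ii) of Theorem \ref{thm.main} the exponent is optimal:
\[
\liminf_{N\to\infty}\frac1N\log\rho^N_t(A^p_{t,\eps})\ge-C\eps^\gamma\qquad\text{for }0<\eps\le1/C.
\]
In case (iii), $C$ does not depend on $T$.
\end{theorem}

\begin{remark}\label{rem.examples}
Condition \eqref{form} holds if $\dv K$ is bounded below. It holds for both $K$ and $-K$ if $\dv K=\dv E$ with $E\in L^b$, $b\ge d$, $b>2$. Indeed, its left-hand side is then at most $2\|Eu\|_2\|Du\|_2$; one splits $E$ into a bounded field and a field small in $L^b$, and applies Sobolev's inequality. So Assumption \ref{ass.K} covers all kernels of \cite{JZ}. It also covers all divergence-free $K\in W^{-1,2}$. These include the divergence-free kernels bounded by $C|x|^{-\alpha}$ with $\alpha<1+d/2$. In the plane they include \emph{every} divergence-free $L^1$ kernel, because the stream function lies in $W^{1,1}\subset L^2$.
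\end{remark}

\begin{remark}
For $W^{-1,\infty}$ kernels, an inequality like \eqref{dom} can be extracted from the variational bound \cite[Proposition 3.1]{JZ}, although it is not stated there. Conversely, let $h=d\rho^N_t/d\br^N_t$. Applying \eqref{dom} to the sets $\{h>s\}$ bounds $h$ in $L^q(\br^N_t)$, uniformly in $N$, for $1<q<1/(1-\theta)$. By the Gibbs variational principle, the unnormalized relative entropy then satisfies
\[
H(\nu|\br^N_t)\le C\big(1+H(\nu|\rho^N_t)\big)\qquad\text{for all }\nu\in\mathcal P(\T^{dN}).
\]
For the mollified systems, Girsanov's theorem turns this into the controlled estimate of \cite{JZ}, with a constant in front of the initial entropy. Thus that estimate is here a consequence rather than a hypothesis.
\end{remark}

The next result shows that the integrability conditions cannot be weakened.

\begin{proposition}\label{prop.sharp}
Let $d\ge2$, $F=0$ and $T>0$.
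\begin{enumerate}
\item[(a)] Let $g\in L^1(\T)\setminus L^2(\T)$ have mean zero, let $K(x)=g'(x_2)e_1$, and let $\rho_0=1+\frac12\cos2\pi x_1$. Then $\dv K=0$, each $\br^\delta$ equals the heat flow $\br$ of $\rho_0$, and
\[
\liminf_{N\to\infty}\liminf_{\delta\to0}\int_0^T\!\!\int\bd_1(m^N_{\bx},\br_t)\,d\rho^{N,\delta}_t(\bx)\,dt>0.
\]
\item[(b)] There is $K\in W^{-1,\infty}\cap\bigcap_{b<d}L^b$ such that, for $\rho_0=1$, we have $\br^\delta=1$ and
\[
\inf_{\eps>0}\liminf_{\delta\to0}\rho^{2,\delta}_T\big(|x^1-x^2|\le\eps\big)>0.
\]
\end{enumerate}
\end{proposition}

In (a) one can take $g\in\bigcap_{a<2}L^a$, and then even the mean field limit fails for a kernel in $\bigcap_{a<2}W^{-1,a}$. Part (b) contradicts \eqref{dom}. Together with Theorem \ref{thm.main} and Remark \ref{rem.examples}, this settles the question on the scale of spaces $W^{-1,a}$ when $d\ge3$:
\begin{quote}
\emph{The bound \eqref{dom} holds, uniformly in $N$ and $\delta$, for all $K\in W^{-1,a}$ with $\dv K\in W^{-1,b}$ if and only if $a\ge2$ and $b\ge d$.}
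\end{quote}

The kernels in (a) are not integrable. For kernels in $L^r$ we can go beyond $W^{-1,2}$, at the price of a factor $e^{o(N)}$.

\begin{theorem}\label{thm.Lr}
Suppose that $K,\dv K\in L^r$ for some $r\in(1,2)$ and that $\dv K$ is bounded below. For $T>0$ and $0<\eta<r-1$ there are $C,\theta>0$ such that every admissible solution satisfies
\[
\rho^N_t(A)\le\exp(CN^{2-r+\eta})\,\br^N_t(A)^\theta
\]
for all $N\ge2$, $t\le T$ and Borel $A$. Consequently, with $C$ depending also on $p$, the bound \eqref{conc} holds for $\eps\ge C\max\{\eps_N,N^{-(r-1-\eta)/\gamma}\}$.
\end{theorem}

This covers divergence-free singularities $|x|^{-\alpha}$ in the whole integrable range $\alpha<d$, and repulsive Riesz potentials $|x|^{-s}$ with $0<s<d-2$. It does not cover the Coulomb gradient kernel or the endpoint $r=1$ in dimension $d\ge3$, and we do not claim that the power $2-r$ is optimal.

The proofs do not use stochastic control. The Markov property reduces \eqref{dom} to a $\chi^2$ bound on a short time interval, and the $\chi^2$ divergence is controlled by the mass of the solution of a linear Feynman--Kac equation. The potential in that equation is too singular to be absorbed by the diffusion. The main observation is that its worst part cancels exactly against the transport term, once energies are weighted by a suitable power of $\br^N$.

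To exploit the cancellation we use several known tools. The projections and counting argument in Section \ref{sec.main} come from Pickl's method for bosons \cite{Pic,KP}, and the components they produce are the linear correlations of \cite{DJ}. Splitting the matrix potential of $K$ into a smooth part and a part small in $L^2$ is used in \cite{Wan}. Section \ref{sec.Lr} uses a weighted $L^q$ hierarchy in the spirit of \cite{BJS}, and a variant of Marton's coupling \cite{Mar}.

\section{Notation and Preliminaries}

\subsection{Notation and definitions}

The torus has unit volume. Superscripts label particles and subscripts label coordinates. We write $D$ for the gradient, $\|\cdot\|_p$ for the Lebesgue norms and $p'$ for the conjugate exponent, and we identify measures with their densities. A distribution is in $W^{-1,a}$ if it is a constant plus the divergence of an $L^a$ field; for vector fields this is meant componentwise. Constants denoted $C$ or $c$ do not depend on $N$ or $\delta$ unless we say so.

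Fix a smooth, even, nonnegative mollifier $\chi_\delta$ supported in the ball of radius $\delta$, and put $K_\delta=K*\chi_\delta$, $F_\delta=F*\chi_\delta$.

\begin{definition}
A curve $\rho^N$ is an \emph{admissible solution} of \eqref{liouville} if, along some sequence $\delta\to0$, we have $\rho^{N,\delta}_t\to\rho^N_t$ weakly for every $t$.
\end{definition}

This class contains the admissible entropy solutions of \cite{JZ}.

If $K,\dv K\in W^{-1,2}$, then
\begin{equation}\label{helm}
K=\dv V+B,\qquad V,B\in L^2,\quad V\text{ an antisymmetric matrix field}.
\end{equation}
Indeed, take $V_{ab}=\Delta^{-1}(\partial_bK_a-\partial_aK_b)$ and $B=\int K+D\Delta^{-1}\dv K$. Moving finitely many Fourier modes of $\dv V$ into $B$ makes $\|V\|_2$ as small as we wish. Mollification does not increase $\|V\|_2$ or $\|B\|_2$. Also, \eqref{form} is preserved, with the same constants, when $K$ is convolved with a probability measure.

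\subsection{Preliminary results}

\begin{proposition}\label{prop.pde}
Let $K$ satisfy Assumption \ref{ass.K} or the hypotheses of Theorem \ref{thm.Lr}. Then admissible solutions exist, \eqref{limit} has a unique solution in $L^\infty(0,T;W^{1,\infty})$, and $\br^\delta\to\br$ uniformly on $[0,T]\times\T^d$. For $t\le T$,
\begin{equation}\label{pdebounds}
\|\br_t\|_{W^{1,\infty}}+\|1/\br_t\|_\infty+\|\bb_t\|_\infty+\|\dv\bb_t\|_\infty\le C.
\end{equation}
If $K\in W^{-1,2}$ and $\dv K=\dv F=0$, then $C$ is independent of $T$ and $\|\br_t-1\|_{W^{1,\infty}}\le Ce^{-ct}$. The same bounds hold for $\br^\delta$.
\end{proposition}

\begin{proof}
We first prove the bounds for smooth data. Let $\beta(t)=\|\bb_t\|_\infty+\|\dv\bb_t\|_\infty$. Under Assumption \ref{ass.K}, applying \eqref{form} to $K*\br$ gives
\[
\frac d{dt}\|\br\|_2^2=-2\|D\br\|_2^2-\int(\dv\bb)\br^2\le-\|D\br\|_2^2+C\|\br\|_2^2.
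\]
Since $\beta\le C\|\br\|_{H^1}$, we get $\int_0^T\beta^2\le C$. In the setting of Theorem \ref{thm.Lr}, $\dv\bb\ge-C$, so $\br$ is bounded by the maximum principle, and hence so is $\beta$.

In both cases we now use $\partial_t\br-\Delta\br=-\bb\cdot D\br-(\dv\bb)\br$. The maximum principle bounds $\br$ and $1/\br$. Testing with $-\Delta\br$ gives $\frac d{dt}\|D\br\|_2^2\le C\beta^2\|\br\|_{H^1}^2$, so $\|\br\|_{H^1}$ and $\beta$ are bounded. Duhamel's formula gives
\[
\|D\br_t\|_\infty\le\|D\rho_0\|_\infty+C\int_0^t(t-s)^{-1/2}\|\br_s\|_{W^{1,\infty}}\,ds,
\]
and \eqref{pdebounds} follows.

In the divergence-free case, $\min\rho_0\le\br\le\max\rho_0$, $\|\br_t-1\|_2\le Ce^{-ct}$ and $\int_0^\infty\|D\br\|_2^2\le C$. Each unit time interval thus contains a time at which $\|\br\|_{H^1}\le C$. Restarting the $H^1$ estimate there bounds $\beta$ on $[0,\infty)$. Parabolic regularity for equations with bounded drift then gives $\|\br_t-1\|_{W^{1,\infty}}\le C\|\br_{t-1}-1\|_2$ for $t\ge1$.

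These bounds make $(\br^\delta)$ relatively compact for uniform convergence, and its limit points solve \eqref{limit}. The difference $u$ of two Lipschitz solutions satisfies
\[
\tfrac12\tfrac d{dt}\|u\|_2^2\le-\|Du\|_2^2+C(\|u\|_2+\|K*u\|_2)\|Du\|_2.
\]
By \eqref{helm}, or by Young's inequality when $K\in L^1$, we have $\|K*u\|_2\le\eta\|Du\|_2+C_\eta\|u\|_2$ for every $\eta>0$. Uniqueness follows.

Finally, fix $N$. The same energy estimate bounds $\rho^{N,\delta}$ in $L^2(0,T;H^1)$ under Assumption \ref{ass.K}, and the maximum principle bounds it in $L^\infty$ in the other case. So $\frac d{dt}\int\varphi\,d\rho_t^{N,\delta}$ is bounded in $L^2(0,T)$ for each smooth $\varphi$, and the Arzel\`a--Ascoli theorem gives an admissible solution.
\end{proof}

\begin{remark}\label{rem.smooth}
It suffices to prove the comparison inequalities of Theorems \ref{thm.main} and \ref{thm.Lr} for smooth $K,F,\rho_0$, with constants that are uniform under mollification. Indeed, the product densities converge uniformly. Upper bounds on $\rho^N_t(A)$ pass to weak limits when $A$ is open, and lower bounds pass when $A$ is closed. Regularity of Borel measures extends them to all $A$. Except in Section \ref{sec.sharp}, we therefore take the data smooth.
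\end{remark}

For $s\ge0$, let $(f^s_t)_{t\ge s}$ solve $\partial_tf=\cL f$ with $f^s_s=\br^N_s$. Define
\begin{equation}\label{Phi}
\Phi=\frac{\cL\br^N-\partial_t\br^N}{\br^N}=-\sum_{i=1}^N\frac{\dv_{x^i}\big((b^i(\bx)-\bb(x^i))\br(x^i)\big)}{\br(x^i)}.
\end{equation}

\begin{lemma}\label{lem.FK}
Let $\sigma\in\{1,-2\}$, and let $v$ solve
\begin{equation}\label{FK}
\partial_tv=\cL v+\sigma\Phi v,\qquad v_s=\br^N_s.
\end{equation}
Then $\int(f^s_t/\br^N_t)^{1+\sigma}\,d\br^N_t\le\int v_t$ for $t\ge s$.
\end{lemma}

\begin{proof}
Set $h=f^s/\br^N$ and $w=h^{1+\sigma}\br^N$. The chain rule gives
\[
\partial_tw-\cL w=\sigma\Phi w-\sigma(1+\sigma)|D\log h|^2w.
\]
Since $\sigma(1+\sigma)=2$, the comparison principle gives $w\le v$.
\end{proof}

\begin{lemma}\label{lem.iter}
Let $0=t_0<\dots<t_n\le\infty$ and $\Lambda\ge1$. Suppose that $\int(f^{t_j}_t)^2/\br^N_t\le\Lambda$ for all $j<n$ and all finite $t\in[t_j,t_{j+1}]$. Then
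\[
\rho^N_t(A)\le\Lambda\,\br^N_t(A)^{2^{-n}}\qquad\text{for all finite }t\le t_n\text{ and Borel }A.
\]
If instead $\int(\br^N_t)^2/f^{t_j}_t\le\Lambda$, the same holds with $\rho^N$ and $\br^N$ exchanged.
\end{lemma}

\begin{proof}
If $\mu(A)\le c\,\nu(A)^\theta$ for all $A$, with $\theta\le1$, then $\int\psi\,d\mu\le c(\int\psi\,d\nu)^\theta$ whenever $0\le\psi\le1$. This follows by integrating over level sets and using Jensen's inequality.

Suppose that $\rho^N_{t_j}(A)\le\Lambda^{1-\theta}\br^N_{t_j}(A)^\theta$ for all $A$, as is true for $j=0$ and $\theta=1$. For $t\in[t_j,t_{j+1}]$ take $\psi(\bx)=\bP(\bX_t\in A\mid\bX_{t_j}=\bx)$. The preceding observation and the Cauchy--Schwarz inequality give
\[
\rho^N_t(A)\le\Lambda^{1-\theta}f^{t_j}_t(A)^\theta\le\Lambda^{1-\theta/2}\br^N_t(A)^{\theta/2}.
\]
The first claim follows by induction. For the second, the induction step is
$\br^N_t(A)\le(\Lambda f^{t_j}_t(A))^{1/2}\le\Lambda^{1-\theta/2}\rho^N_t(A)^{\theta/2}$.
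\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.main}

Let $\sigma=1$, or let $\sigma=-2$ and assume that $-K$ also satisfies \eqref{form}. We write $\rho=\br_t$ and set
\[
K^c(x,y)=\frac{N-1}NK(x-y)-K*\rho(x),\qquad \overline\cL u=\Delta u-\dv(\bb u).
\]
Then $b^i(\bx)-\bb(x^i)=\frac1{N-1}\sum_{j\ne i}K^c(x^i,x^j)$, and \eqref{FK} becomes
\begin{equation}\label{FK2}
\partial_tv=\sum_i\overline\cL_iv+\frac1{N-1}\sum_{i\ne j}\cK_{ij}v.
\end{equation}
Subscripts on operators indicate the variables they act on. The two-particle operator $\cK$ is given by
\[
\int\psi\,\cK u=\cB(\psi,u):=\int_{\T^{2d}}K^c\cdot\Big(uD_x\psi+\sigma\rho(x)D_x\frac{\psi u}{\rho(x)}\Big)\,dx\,dy.
\]

Define $Pu=\rho\int u$, $Q=I-P$ and $\omega=\rho^{2\sigma}$. For $\kappa\in[\frac12,1]$, let $\cH$ be $L^2(\T^d)$ with the inner product
\[
\langle u,u'\rangle=\int u\int u'+\kappa\int\omega\,Qu\,Qu'.
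\]
Its norm is equivalent to the $L^2$ norm, $\rho$ is a unit vector, and $P,Q$ are orthogonal projections. Expanding the definition gives $\langle u,u'\rangle=\int(Mu)u'$ with $M=\kappa\omega+S$, where $S$ has the integral kernel
\[
S(x,x')=1-\kappa(\omega\rho)(x)-\kappa(\omega\rho)(x')+\kappa\int\omega\rho^2.
\]
We have $M\rho=1$ and
\begin{equation}\label{s0}
s_0:=\|S\|_{W^{1,\infty}(\T^{2d})}\le C\big(1-\kappa+\|\rho-1\|_{W^{1,\infty}}\big).
\end{equation}
In this subsection, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to tensor powers of $\cH$. For $\lambda\ge1$ put
\[
[u]_\lambda^2=\|D_{x^1}u\|^2+\lambda^2\|u\|^2,
\]
where only the first variable is differentiated. Constants $C$ do not depend on $\kappa$, on $\lambda$, or on the parameter $\eta$ below. For functions of two variables define
\[
\ell(u)=\langle u,\cK\rho^{\otimes2}\rangle+\langle\rho^{\otimes2},\cK u\rangle.
\]
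Finally, let $\zeta=\|D\rho\|_\infty+\|\dv\bb\|_\infty$.

\begin{lemma}\label{lem.two}
We have $\ell\circ P_1=0$. For each $\eta>0$ there is $\lambda\ge1$ such that, for all $t\le T$, $\kappa\in[\frac12,1]$, $N\ge2$ and $u\in C^\infty(\T^{2d})$,
\begin{equation}\label{two}
\langle u,\cK u\rangle\le\eta[u]_\lambda^2,\qquad|\ell(u)|\le\eta\lambda[u]_\lambda,\qquad|\ell(P_2u)|\le\frac{\eta\lambda}N[u]_\lambda,\qquad\zeta\le\eta\lambda.
\end{equation}
If $\dv K=\dv F=0$ and $\kappa=1$, then \eqref{two} holds for all $t\ge0$ with $\lambda=1$ and $\eta=Ce^{-ct}$.
\end{lemma}

\begin{proof}
Take a decomposition \eqref{helm}. Set $W=|V|+\lambda^{-1}(|B|+\|K*\rho\|_\infty)$ and, pointwise, $|u|_\lambda=|D_xu|+\lambda|u|$. Antisymmetry gives
\[
\int\dv V\cdot\alpha D\beta=-\sum_{a,b}\int V_{ab}\,\partial_b\alpha\,\partial_a\beta.
\]
Hence, for smooth $\alpha,\beta$ on $\T^{2d}$,
\begin{equation}\label{divcurl}
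\Big|\int K^c\cdot\alpha D_x\beta\Big|\le\int W(x-y)\,|\alpha|_\lambda\,|D_x\beta|.
\end{equation}
Applying this to both terms of $\cB$, we obtain
\begin{equation}\label{Bbound}
|\cB(\psi,u)|\le C\int W(x-y)\,|\psi|_\lambda\,|u|_\lambda.
\end{equation}

Now write
\[
\langle u,\cK u\rangle=\cB(M^{\otimes2}u,u)=\kappa^2\cB(\omega^{\otimes2}u,u)+\cB(\psi,u),\qquad\psi=(S\otimes M+\kappa\omega\otimes S)u.
\]
With $U=\rho(x)^\sigma\rho(y)^\sigma u$ we have
\begin{align*}
uD_x(\omega^{\otimes2}u)&=\tfrac12D_x(U^2)+\sigma U^2D\log\rho(x),\\
\sigma\rho(x)D_x\big(U^2/\rho(x)\big)&=\sigma D_x(U^2)-\sigma U^2D\log\rho(x).
\end{align*}
The terms containing $D\log\rho$ cancel, which is the reason for the choice of $\omega$. We apply \eqref{form} in $x$ for each fixed $y$, and use that $\dv K*\rho$ is bounded. For any $\eta'>0$ this gives
\begin{equation}\label{cancel}
\cB(\omega^{\otimes2}u,u)=-\big(\tfrac12+\sigma\big)\int(\dv_xK^c)\,U^2\le\eta'\|D_xu\|^2+C_{\eta'}\|u\|^2.
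\end{equation}
Since $S$ has a Lipschitz kernel, $|\psi|_\lambda(x,y)\le g_1(x)+g_2(y)$, where
\[
g_1(x)=Cs_0\int|u|_\lambda(x,y')\,dy',\qquad g_2(y)=Cs_0\lambda\int|M_2u|(x',y)\,dx'.
\]
Both have $L^2$ norm at most $Cs_0[u]_\lambda$. The product of $W(x-y)$ with a function $g$ of $x$ alone, or of $y$ alone, has norm $\|W\|_2\|g\|_2$ in $L^2(\T^{2d})$. So \eqref{Bbound} gives
\begin{equation}\label{rest}
|\cB(\psi,u)|\le Cs_0\|W\|_2[u]_\lambda^2.
\end{equation}

Next, $\ell(u)=\cB(M^{\otimes2}u,\rho^{\otimes2})+\cB(1,u)$, that is,
\begin{equation}\label{ell}
\ell(u)=\int K^c\cdot\rho(x)\rho(y)D_x\Psi,\qquad\Psi=(1+\sigma)M^{\otimes2}u+\sigma\frac u{\rho^{\otimes2}}.
\end{equation}
Here $\|D_x\Psi\|_2\le C[u]_\lambda$, so \eqref{divcurl} gives $|\ell(u)|\le C\lambda\|W\|_2[u]_\lambda$. If $u=P_1u$, then $\Psi$ does not depend on $x$, and $\ell(u)=0$. If $u=P_2u$, then $\Psi$ does not depend on $y$, and
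\begin{equation}\label{ell2}
\ell(u)=-\frac1N\int\rho(x)\,(K*\rho)(x)\cdot D\Psi(x)\,dx.
\end{equation}
Thus $|\ell(P_2u)|\le CN^{-1}[u]_\lambda$ for all $u$. To obtain \eqref{two}, first take $\eta'$ and $\|V\|_2$ small, and then take $\lambda$ large.

In the divergence-free case, fix one decomposition and take $\kappa=\lambda=1$. The left-hand side of \eqref{cancel} vanishes. By \eqref{s0} and Proposition \ref{prop.pde}, $s_0+\zeta\le Ce^{-ct}$. Since $K^c$ and $K*\rho$ are divergence free in $x$, the factor $\rho(x)$ in \eqref{ell} and \eqref{ell2} can be replaced by $\rho(x)-1$. Both bounds on $\ell$ therefore gain a factor $Ce^{-ct}$.
\end{proof}

We now pass from two particles to $N$. Let $v$ solve \eqref{FK2}; it is symmetric in its $N$ variables. Let $\kappa=\kappa(t)$ be smooth, and set
\[
E=\|v\|^2,\qquad\cN=N\|Q_1v\|^2,\qquad\cD=N\|D_{x^1}Q_1v\|^2.
\]
Then $N[Q_1v]_\lambda^2=\cD+\lambda^2\cN$.

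\begin{lemma}\label{lem.energy}
At any time at which \eqref{two} holds,
\[
\frac12E'\le-\cD+\frac{\kappa'}{2\kappa}\cN+C_*\eta\,(\cD+\lambda^2\cN+\lambda^2E),
\]
where $C_*$ depends only on $d$ and the constant in \eqref{pdebounds}.
\end{lemma}

\begin{proof}
Estimates in one or two variables extend, with the same constants, to functions with values in a Hilbert space, by expansion in an orthonormal basis. We use this with the tensor power of $\cH$ in the remaining variables.

\emph{Step 1 (one-particle terms).} If $\partial_tu=\overline\cL u$, then $\int u$ is constant, and $g=Qu$ solves the same equation because $\br$ does. Differentiating $\frac12\|u\|^2$, we find, for any smooth $u$,
\begin{align*}
\frac12\int u\,(\partial_tM)u+\langle u,\overline\cL u\rangle
={}&-\|Dg\|^2+\frac{\kappa'}{2\kappa}\|g\|^2-\kappa\int g\,D\omega\cdot Dg\\
&+\frac\kappa2\int g^2\big(\partial_t\omega+\bb\cdot D\omega-\omega\dv\bb\big).
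\end{align*}
Moreover $\partial_t\omega+\bb\cdot D\omega=2\sigma\rho^{2\sigma-1}\Delta\rho-2\sigma\omega\dv\bb$. After integrating $\Delta\rho$ by parts once, the last two integrals are at most $C\zeta\|g\|(\|g\|+\|Dg\|)\le C\eta[g]_\lambda^2$. Applying the product rule to $E=\int vM^{\otimes N}v$ and using symmetry, we get
\begin{equation}\label{step1}
\frac12E'\le-\cD+\frac{\kappa'}{2\kappa}\cN+C\eta(\cD+\lambda^2\cN)+N\langle v,\cK_{12}v\rangle.
\end{equation}

\emph{Step 2 (the interaction).} Write $v=\rho^{\otimes2}\otimes z+v^\perp$, where $z=\int v\,dx^1dx^2$ and $v^\perp=Q_1v+P_1Q_2v$. Let $\ell_{12}$ denote $\ell$ applied in the first two variables. Since $\ell\circ P_1=0$, we have $\langle\rho^{\otimes2},\cK\rho^{\otimes2}\rangle=0$ and
\begin{equation}\label{three}
\langle v,\cK_{12}v\rangle=\langle v^\perp,\cK_{12}v^\perp\rangle+\langle\ell_{12}P_2Q_1v,z\rangle+\langle\ell_{12}Q_2Q_1v,z\rangle.
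\end{equation}
By symmetry, $[P_1Q_2v]_\lambda\le C\lambda\|Q_1v\|$. So the first term is at most $C\eta[Q_1v]_\lambda^2$. Since $\|z\|\le\|v\|$, the second is at most $N^{-1}\eta\lambda[Q_1v]_\lambda E^{1/2}$.

For the third term, let $\cM=I+\sum_{j\ge3}Q_j$. This positive self-adjoint operator commutes with $\ell_{12}$ and $D_{x^1}$, and $\|\cM^{1/2}z\|^2\le E+\cN$. Let $g$ be symmetric in $x^2,\dots,x^N$. For $J\subset\{2,\dots,N\}$, let $g_J$ be obtained from $g$ by applying $Q_j$ for $j\in J$ and $P_j$ for $j\in\{2,\dots,N\}\setminus J$. These components are orthogonal, and symmetry gives
\[
\|\cM^{-1/2}Q_2g\|^2=\sum_{J\ni2}\frac{\|g_J\|^2}{|J|}=\frac1{N-1}\sum_{J\ne\emptyset}\|g_J\|^2\le\frac{\|g\|^2}{N-1}.
\]
We use this for $g=Q_1v$ and $g=D_{x^1}Q_1v$. The third term in \eqref{three} is then
\[
\langle\ell_{12}\cM^{-1/2}Q_2Q_1v,\cM^{1/2}z\rangle\le\frac{\eta\lambda}{\sqrt{N-1}}[Q_1v]_\lambda(E+\cN)^{1/2}.
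\]
Altogether,
\[
N\langle v,\cK_{12}v\rangle\le C\eta(\cD+\lambda^2\cN)+C\eta\lambda(\cD+\lambda^2\cN)^{1/2}(E+\cN)^{1/2}.
\]
Insert this in \eqref{step1} and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For the solution of \eqref{FK} started at time $s$, we have $E(s)=1$ and $\int v_t=\langle\rho^{\otimes N},v_t\rangle\le E(t)^{1/2}$.

Take $\eta=1/(2C_*)$, and let $\lambda$ be given by Lemma \ref{lem.two}. Put $\tau=\lambda^{-2}\log2$ and $\kappa(t)=e^{-\lambda^2(t-s)}$. On $[s,\min(s+\tau,T)]$ we have $\kappa\ge\frac12$, and Lemma \ref{lem.energy} gives $E'\le\lambda^2E$. Hence $E\le2$ on this interval. By Lemma \ref{lem.FK}, we may apply Lemma \ref{lem.iter} with $\Lambda=2$ and $n=\lceil T/\tau\rceil$. The choice $\sigma=1$ proves (i), and $\sigma=-2$ proves (ii).

For (iii), take $\kappa=\lambda=1$ and $\eta=Ce^{-ct}$. Since $Q_1v$ has zero integral in $x^1$, Poincar\'e's inequality gives $\cN\le C\cD$. Thus
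\[
\tfrac12E'\le-\cD+Ce^{-ct}(\cD+E).
\]
There is therefore $T_0$, independent of $N$, such that the solution started at $s=T_0$ satisfies $E\le2$ for all $t\ge T_0$. Apply Lemma \ref{lem.iter} to the preceding partition of $[0,T_0]$, followed by the single interval $[T_0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.conc}}

By Theorem \ref{thm.main} and Proposition \ref{prop.pde}, it suffices to prove the following statement about independent samples. The rate $\eps_N$ and its derivation through negative Sobolev norms are known; see \cite{Pey,Div}. We know no reference for the tail exponent, so we give a proof.

\begin{lemma}\label{lem.iid}
Let $\mu$ be a probability density with $c_0\le\mu\le1/c_0$, and let $m^N$ be the empirical measure of $N$ independent samples $X^i$ of $\mu$. There is $C=C(d,p,c_0)$ such that
\begin{align*}
\bP(\bd_p(m^N,\mu)>\eps)&\le e^{-N\eps^\gamma/C}&&\text{for }\eps\ge C\eps_N,\\
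\liminf_{N\to\infty}\tfrac1N\log\bP(\bd_p(m^N,\mu)>\eps)&\ge-C\eps^\gamma&&\text{for }0<\eps\le1/C.
\end{align*}
\end{lemma}

We use the following consequence of Talagrand's inequality \cite{Bou}. Let $\xi_i$ be i.i.d.\ centered elements of a separable normed space. Suppose that their norm is at most $b$, and that $\E\varphi(\xi_1)^2\le s^2$ for all $\varphi$ in the dual unit ball. Then the norm $Z$ of $\frac1N\sum_i\xi_i$ satisfies
\begin{equation}\label{tal}
\bP(Z>2\E Z+\eps)\le\exp\big(-cN\min\{\eps^2/s^2,\eps/b\}\big).
\end{equation}

\begin{proof}
For the upper bound we may assume $p\ge2$, since $\gamma=2$ for $p\le2$. It is enough to bound $\bP(\bd_p(m^N,\mu)>C\eps)$ for $\eps_N\le\eps\le1$. Put $l=N^{-1/d}$, $\nu=\chi_l*m^N$ and $\mu'=\chi_l*\mu$. Then $\bd_p(m^N,\mu)\le\bd_p(\nu,\mu')+C\eps_N$. On mean-zero $L^1$ functions define
\[
\|u\|_*=\inf\{\|E\|_p+\eps^{1-\gamma}\|w\|_1:\ u=\dv E+w\},\qquad Z=\|\nu-\mu'\|_*.
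\]

\emph{Step 1 (concentration of $Z$).} The field $G=D\Delta^{-1}(\chi_l-1)$ satisfies $|G(x)|\le C(|x|+l)^{1-d}$. Hence $\|G\|_2^2/N\le C\eps_N^2$ and $\|G\|_\infty/N\le C\eps_N$. Rosenthal's inequality, applied at each point, gives
\[
\E Z^p\le\E\|G*(m^N-\mu)\|_p^p\le C(\|G\|_2^2/N)^{p/2}+CN^{1-p}\|G\|_p^p\le C\eps_N^p.
\]
The variables $\xi_i=\chi_l*(\delta_{X^i}-\mu)$ satisfy $\|\xi_i\|_*\le2\eps^{1-\gamma}$. An element of the dual unit ball is a mean-zero function $\varphi$ with $\|D\varphi\|_{p'}\le1$ and $\|\varphi\|_\infty\le2\eps^{1-\gamma}$. Since $1/\gamma\le1/p+1/d$, Sobolev's inequality gives $\|\varphi\|_{\gamma'}\le C$. Therefore
\[
\E\varphi(\xi_1)^2\le C\|\varphi\|_2^2\le C\|\varphi\|_\infty^{2-\gamma'}\le C\eps^{2-\gamma}.
\]
By \eqref{tal}, $\bP(Z>C\eps)\le e^{-cN\eps^\gamma}$.

\emph{Step 2 (from $Z$ to $\bd_p$).} We use $\bd_p$ for any two measures of equal mass. Adding the same measure to both does not increase it. The Benamou--Brenier formula, along the linear interpolation, gives
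\begin{equation}\label{BB}
\bd_p(\nu_1,\nu_2)\le C\|E\|_p\qquad\text{if }\nu_1,\nu_2\ge c_0\text{ and }\nu_1-\nu_2=\dv E.
\end{equation}
If $\alpha,\beta\ge0$ have the same mass $a\le C$, then
\begin{equation}\label{smallmass}
\bd_p(\mu'+\alpha,\mu'+\beta)\le Ca^{1/\gamma}.
\end{equation}
Indeed, mollifying $\alpha$ and $\beta$ at scale $a^{1/d}$ costs at most $2a^{1/p+1/d}\le Ca^{1/\gamma}$. The difference $w$ of the mollified measures satisfies $\|w\|_\infty\le C$ and $\|w\|_1\le2a$. So $\|D\Delta^{-1}w\|_p\le C\|w\|_\gamma\le Ca^{1/\gamma}$, and \eqref{BB} applies.

Suppose that $Z\le C\eps$. Then $\nu-\mu'=\dv E+\alpha-\beta$, where $\|E\|_p\le C\eps$ and $\alpha,\beta\ge0$ have mass $a\le C\eps^\gamma$. By \eqref{BB} and \eqref{smallmass}, consecutive measures in the list
\[
\nu+(1+a)\mu',\qquad\nu+\mu'+\beta,\qquad2\mu'+\alpha,\qquad(2+a)\mu'
\]
are within $C\eps$ of each other. Thus $\nu'=(\nu+(1+a)\mu')/(2+a)$ satisfies $\bd_p(\nu',\mu')\le C\eps$. Also $\bd_p(\nu,\nu')\le(\frac{1+a}{2+a})^{1/p}\bd_p(\nu,\mu')$. Since $a\le C$, the triangle inequality gives $\bd_p(\nu,\mu')\le C\eps$. This proves the upper bound.

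\emph{Step 3 (the lower bound).} By Sanov's theorem it suffices to find a probability measure $\nu$ with $\bd_p(\nu,\mu)>\eps$ and $H(\nu|\mu)\le C\eps^\gamma$. If $\gamma=2$, take $\nu=\mu+8\pi\eps\cos2\pi x_1$, for which $\bd_1(\nu,\mu)\ge2\eps$. Otherwise, condition $\mu$ on the complement of a ball of radius $R$. Then $H(\nu|\mu)\le CR^d$ and $\bd_p(\nu,\mu)^p\ge cR^{p+d}$, and we take $R=C\eps^{p/(p+d)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.sharp}}\label{sec.sharp}

\begin{proof}[Proof of (a)]
The mechanism is shear dispersion, which is classically governed by the $W^{-1,2}$ norm of the shear; compare \cite{KV}. Write $K_\delta=g_\delta'(x_2)e_1$, where $g_\delta\to g$ in $L^1$. Convolution with $K_\delta$ annihilates functions of $x_1$, so $\br^\delta$ is the heat flow.

The second coordinates $\bY=(Y^1,\dots,Y^N)$ form a stationary Brownian motion on $\T^N$. They are independent of the initial values and the noise of the first coordinates. Put
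\[
w(\by)=\frac{2\pi}N\sum_{j\ge2}g_\delta'(y^1-y^j),\qquad\phi(t)=\E\exp\Big(i\int_0^tw(\bY_s)\,ds\Big).
\]
Then $\E\int e^{2\pi ix_1}\,d(m^N_{\bX_t}-\br_t)=\frac14e^{-4\pi^2t}(\phi(t)-1)$, so
\begin{equation}\label{shear}
\E\,\bd_1(m^N_{\bX_t},\br_t)\ge\frac1{8\pi}e^{-4\pi^2t}|1-\phi(t)|.
\end{equation}

Let $\lambda=2/T$ and $u_\delta(\by)=\lambda\int_0^\infty e^{-\lambda t}\,\E_{\by}\exp(i\int_0^tw(\bY_s)ds)\,dt$. Then $|u_\delta|\le1$ and
\[
\lambda u_\delta-\Delta u_\delta-iwu_\delta=\lambda.
\]
Testing with $\overline{u_\delta}$ and taking real parts gives $\|Du_\delta\|_2^2\le\lambda$. By symmetry, $a=\|g_\delta(y^1-y^j)u_\delta\|_2$ is the same for all $j\ge2$.

Let $\Theta$ be a primitive of $g_\delta$, bounded by $\|g\|_1$, evaluated at $y^1-y^2$. In the rest of this paragraph constants may depend on $N$ but not on $\delta$. Testing with $\Theta\overline{u_\delta}$ and taking imaginary parts gives $|\int w\Theta|u_\delta|^2|\le C(1+a)$. On the other hand, integration by parts gives
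\[
\int w\Theta|u_\delta|^2=\frac{2\pi}N\sum_{j\ge2}\int g_\delta(y^1-y^j)\,\partial_{y^j}(\Theta|u_\delta|^2)=-\frac{2\pi}Na^2+O(a).
\]
So $a$ stays bounded as $\delta\to0$.

Let $u$ be a limit point of $u_\delta$, weakly in $H^1$ and strongly in $L^2$. By Fatou's lemma, $g(y^1-y^j)u\in L^2$ for each $j\ge2$. Choose $z_0$ such that $g$ is not square integrable on any neighborhood of $z_0$. For almost every value of the other variables, $u$ is an $H^1$, hence continuous, function of $y^j$. It must therefore vanish at $y^j=y^1-z_0$. This gives $\|u\|_2\le\|\partial_{y^j}u\|_2$, and summing the squares over $j$ gives $(N-1)\|u\|_2^2\le\lambda$. Since $\int u_\delta=\lambda\int_0^\infty e^{-\lambda t}\phi\,dt$ and $|\phi|\le1$,
\[
\liminf_{\delta\to0}\lambda\int_0^Te^{-\lambda t}|1-\phi(t)|\,dt\ge1-2e^{-2}-\sqrt{\lambda/(N-1)}.
\]
Together with \eqref{shear}, this proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
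We use the familiar collapse of strongly attracting particles of Keller--Segel type. Let $\xi$ be a smooth even cutoff, equal to $1$ on $\{|x|\le\frac14\}$ and supported in $\{|x|<\frac12\}$. Put
\[
K=-\frac{9(d+2)}{d-1}\dv\Big(\xi(x)\frac{x\otimes x}{|x|^2}\Big).
\]
This kernel is odd and lies in the required spaces, and $\br^\delta=1$. On $\{|x|\le\frac14\}$ it equals $-9(d+2)x/|x|^2$.

For $N=2$, the process $Z=X^1-X^2$ has generator $L=2\Delta+K_\delta\cdot D$, and $Z_0$ is uniform. If $|x-z|\le|z|/2$, then $z\cdot x/|x|^2\ge2/9$. So, for small $\delta$, we have $z\cdot K_\delta(z)\le-2(d+2)$ on the annulus $2\delta\le|z|\le\frac18$. There
\[
L|z|^2\le-8,\qquad L|z|^4=|z|^2\big(8(d+2)+4z\cdot K_\delta\big)\le0.
\]
Since $|K_\delta|\le C/\delta$, we also have $L|z|^4\le C\delta^2$ on $\{|z|\le2\delta\}$.

Start from $|z|\le R<\frac18$. By the first inequality and optional stopping, $Z$ reaches $\{|z|\le2\delta\}$ by time $T$ with probability at least $1-R^2(64+\frac1{8T})$. Fix $R$ so that this is at least $\frac12$. Under the uniform initial law, the event then has probability at least some $c>0$ independent of $\delta$. Starting from $\{|z|\le2\delta\}$, the bounds on $L|z|^4$ show that the probability of reaching $|z|=\eps\le\frac18$ within time $T$ is at most $C\delta^2/\eps^4$. The strong Markov property gives $\liminf_{\delta\to0}\bP(|Z_T|\le\eps)\ge c$.
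\end{proof}

\subsection{Proof of Theorem \ref{thm.Lr}}\label{sec.Lr}

The Hilbert space estimate is no longer available. Instead we split $\Phi$ into a part that is Lipschitz for the Hamming distance and a remainder that is controlled through marginals.

Write $\rho=\br_t$ and
\[
\phi(x,y)=-\frac{\dv_x\big((K(x-y)-K*\rho(x))\rho(x)\big)}{\rho(x)},\qquad U[\phi](\bx)=\frac1N\sum_{i\ne j}\phi(x^i,x^j).
\]
By \eqref{Phi} and \eqref{pdebounds}, $\Phi\le U[\phi]+C$. The function $\phi$ has zero $\rho$-mean in each variable. Also $|\phi(x,y)|\le k(x-y)$ for an even, continuous, time-independent $k$ with $\|k\|_r\le C$. Set
\[
m=\lceil\log N\rceil,\quad R=N/m,\quad k_0=\min(k,R),\quad k_1=k-k_0,\quad\phi_0=\max(-R,\min(\phi,R)).
\]
Viewing $k_0,k_1$ as functions of $x-y$, we have $|\phi_0|\le k_0$ and $|\phi-\phi_0|\le k_1$. For $q'\le r$ we have $\|k_0\|_2^2\le CR^{2-r}$ and $\|k_1\|_{q'}\le CR^{1-r/q'}$. We fix a finite $q\ge r'$ so large that
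\[
\Gamma:=1+\|k_0\|_2^2+N\|k_1\|_{q'}\le CN^{2-r+\eta}.
\]

Adjoin to $\T^d$ an isolated point $\dagger$, representing a deleted particle. All pair functions are set to zero when an argument is $\dagger$. For a constant $L\ge2$ to be chosen, let
\[
\cG=\Big\{\bx\in(\T^d\cup\{\dagger\})^N:\ \frac1N\sum_{j\ne i}k_0(x^i-x^j)\le L\text{ for all }i\Big\}.
\]
On $\cG$, the function $U[\phi_0]$ is bounded by $LN$ and is $4L$-Lipschitz for $d_H(\bx,\by)=\#\{i:x^i\ne y^i\}$. Its extension
\[
G(\bx)=\min_{\by\in\cG}\big\{U[\phi_0](\by)+4L\,d_H(\bx,\by)\big\}
\]
is symmetric, lower semicontinuous in $(t,\bx)$, $4L$-Lipschitz for $d_H$, and bounded by $4LN$. Since $|U[\phi_0]|\le N^2$ everywhere,
\begin{equation}\label{bad}
|G-U[\phi_0]|\le5LN^2\mathbf 1_{\cG^c},\qquad
\mathbf 1_{\cG^c}(\bx)\le\Big(\frac2{LN}\Big)^m\sum_{i_0,\dots,i_m\text{ distinct}}\ \prod_{a=1}^mk(x^{i_0}-x^{i_a}).
\end{equation}
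To see the second inequality, take an index $i_0$ that violates the constraint. The numbers $k_0(x^{i_0}-x^j)/N$, $j\ne i_0$, are at most $1/m$ and have sum larger than $L$. After removing any $m-1$ of them, the sum is still at least $L/2$.

Below, $C_L$ may depend on $L$, while $C$ and $C_1$ do not.

\begin{lemma}\label{lem.static}
If $L$ is large enough, independently of $N$, then $\int e^{G/C_L}\,d\br^N_t\le e^\Gamma$ for $t\le T$.
\end{lemma}

\begin{proof}
Let $\bX$ have a law $\nu$ with $H:=H(\nu|\br^N_t)<\infty$. By the Gibbs variational principle it suffices to show that $\E G(\bX)\le C_L(H+\Gamma)$.

Let $h_i\rho$ be the conditional law of $X^i$ given $X^1,\dots,X^{i-1}$. Using independent auxiliary randomness, put $Y^i=X^i$ with probability $\min(1,2/h_i(X^i))$, and $Y^i=\dagger$ otherwise. Given $(X^j,Y^j)_{j<i}$, the law of $Y^i$ restricted to $\T^d$ is $(1+u_i)\rho$, where $u_i=\min(h_i,2)-1$. We have
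\[
(h-2)_++(\min(h,2)-1)^2\le C(h\log h-h+1).
\]
The chain rule for entropy therefore gives
\begin{equation}\label{marton}
\E\,d_H(\bX,\bY)+\sum_i\E\|u_i\|_2^2\le CH.
\end{equation}
By successive conditioning, any $m+1$ of the $Y^i$ have a joint density on $\T^{d(m+1)}$ bounded by $C^{m+1}$. So \eqref{bad} gives $\bP(\bY\notin\cG)\le CN(C/L)^m\le CN^{-2}$ for large $L$. Consequently,
\[
\E G(\bX)\le\E\,U[\phi_0](\bY)+C_L(H+1).
\]

Let $\widetilde\phi(x,y)=\phi_0(x,y)+\phi_0(y,x)$ and $\psi_i=\frac1N\sum_{j<i}\widetilde\phi(\cdot,Y^j)$, so that $U[\phi_0](\bY)=\sum_i\psi_i(Y^i)$. The $\rho$-mean of $\widetilde\phi$ in either variable is bounded by $C\|k_1\|_1\le C\min(1,\Gamma/N)$. Hence
\[
\E\psi_i(Y^i)=\E\int\psi_i(1+u_i)\rho\le C\big(\Gamma/N+\E\|\psi_i\|_2^2+\E\|u_i\|_2^2\big).
\]
The function $\psi_i$ is a sum of $L^2$-valued martingale differences plus the compensator
\[
\frac1N\sum_{j<i}\int\widetilde\phi(\cdot,y)(1+u_j(y))\rho(y)\,dy.
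\]
Orthogonality of the differences and Young's convolution inequality give
\[
\E\|\psi_i\|_2^2\le\frac CN\Big(\|k_0\|_2^2+\Gamma+\sum_j\E\|u_j\|_2^2\Big).
\]
Summing over $i$ and using \eqref{marton}, we get $\E\,U[\phi_0](\bY)\le C(H+\Gamma)$.
\end{proof}

\begin{lemma}\label{lem.dynamic}
If $L$ is large enough, there is $\tau>0$, independent of $N$, with the following property. If $\bX$ follows the dynamics \eqref{system} with $\bX_s\sim\br^N_s$, and $s\le t\le\min(s+\tau,T)$, then
\[
\E\exp\Big(2\int_s^t(U[\phi]-G)(u,\bX_u)\,du\Big)\le e^{C_L\Gamma}.
\]
\end{lemma}

\begin{proof}
The expectation equals $\int v_t$, where $v\ge0$ is the symmetric solution of
\[
\partial_tv=\cL v+2(U[\phi]-G)v,\qquad v_s=\br^N_s.
\]
The potential is bounded, so $v$ is a strong solution in every $L^a$, $a<\infty$. Let $v_n$ be its $n$-th marginal, with $v_0=\int v$. Let $\cL^{(n)}$ be the Liouville operator of the first $n$ particles, still with coupling $1/N$. Then
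\begin{equation}\label{hier}
\begin{aligned}
\partial_tv_n={}&\cL^{(n)}v_n-\frac{N-n}N\sum_{i\le n}\dv_{x^i}\int K(x^i-x^{n+1})v_{n+1}\,dx^{n+1}\\
&+2\int(U[\phi]-G)v\,dx^{n+1}\cdots dx^N.
\end{aligned}
\end{equation}
Let $\bx'$ be $\bx$ with its first $n$ entries replaced by $\dagger$. The Lipschitz property of $G$ and \eqref{bad} give
\begin{equation}\label{split}
\begin{aligned}
(U[\phi]-G)(\bx)\le{}&\frac1N\sum_{i,j\le n,\ i\ne j}\phi(x^i,x^j)+\frac2N\sum_{i\le n<j}k(x^i-x^j)+4Ln\\
&+U[k_1](\bx')+5LN^2\mathbf 1_{\cG^c}(\bx').
\end{aligned}
\end{equation}

Put $\omega=\rho^{2q}$ and $e_n=\int v_n^q\,\omega^{\otimes n}$, with $e_n=0$ for $n>N$. Multiply \eqref{hier} by $qv_n^{q-1}\omega^{\otimes n}$, integrate, and use \eqref{split}. For distinct $i,j\le n$, the transport term and the term $\phi(x^i,x^j)$ together contribute
\[
\frac1N\int v_n^q\omega^{\otimes n}\Big(-(q-1)\dv K(x^i-x^j)+2qK(x^i-x^j)\cdot D\log\rho(x^i)+2q\phi(x^i,x^j)\Big).
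\]
As in \eqref{cancel}, the terms $K(x^i-x^j)\cdot D\log\rho(x^i)$ cancel. The bracket equals $-(3q-1)\dv K(x^i-x^j)$ plus a bounded function, so it is bounded above. All these pairs therefore contribute at most $Cne_n$.

The diffusion gives the dissipation $-q(q-1)\int v_n^{q-2}|Dv_n|^2\omega^{\otimes n}$. Consider the terms containing $F$, $D\omega$ and $\partial_t\omega$, the flux term in \eqref{hier}, and the second and third terms in \eqref{split}. We integrate by parts once in the flux term and in the term $\Delta\rho$ of $\partial_t\omega$. By Young's inequality, and H\"older's inequality in $x^{n+1}$ with $K,k\in L^{q'}$, their sum with the dissipation is at most $C_Ln(e_n+e_{n+1})$.

By symmetry and \eqref{bad}, the last two terms in \eqref{split} are bounded by integrals against $v_{n+2}$ and $v_{n+m+1}$. We apply H\"older's inequality to them, noting that $\prod_{a=1}^mk(y^0-y^a)$ has norm $\|k\|_{q'}^m$ in $L^{q'}(\T^{d(m+1)})$. The result is
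\[
e_n'\le C_Ln(e_n+e_{n+1})+C\Gamma(e_n+e_{n+2})+C_LN^3(C_1/L)^m(e_n+e_{n+m+1}).
\]

Since $e_n(s)\le C^n$, we can fix $\kappa_0\in(0,1]$, independent of $L$, such that $\sum_n\kappa_0^ne_n(s)\le2$. Take $L\ge2e^3C_1/\kappa_0$. For $\kappa(t)\in[\kappa_0/2,\kappa_0]$ we then have $N^3(C_1/(L\kappa))^m\le1$. So $E=\sum_n\kappa^ne_n$ satisfies
\[
E'\le\Big(\frac{\kappa'}\kappa+C_L\Big)\sum_nn\kappa^ne_n+C_L\Gamma E.
\]
Choose $\kappa(t)=\kappa_0e^{-C_L(t-s)}$ and $\tau=(\log2)/C_L$. Then $(\int v_t)^q=e_0\le E\le2e^{C_L\Gamma\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Lr}]
Fix $L$ large enough for both lemmas. Decrease $\tau$ so that $4\tau\le1/C_L$, with $C_L$ as in Lemma \ref{lem.static}. Let $Z$ be the supremum of $\int(f^s_t)^2/\br^N_t$ over $s\le t\le\min(s+\tau,T)$; it is finite because the data are smooth. Jensen's inequality, the Cauchy--Schwarz inequality and Lemma \ref{lem.static} give
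\[
\E\exp\Big(2\int_s^tG(u,\bX_u)\,du\Big)\le\sup_{s\le u\le t}\int e^{2(t-s)G(u,\cdot)}\,df^s_u\le Z^{1/2}e^{\Gamma/2}.
\]
By Lemma \ref{lem.FK} and the Feynman--Kac formula,
\[
\int(f^s_t)^2/\br^N_t\le\E\exp\int_s^t\Phi(u,\bX_u)\,du.
\]
Now use $\Phi\le(U[\phi]-G)+G+C$, the Cauchy--Schwarz inequality and Lemma \ref{lem.dynamic}. We obtain $Z\le e^{C_L\Gamma}Z^{1/4}$, and so $Z\le e^{2C_L\Gamma}$. Lemma \ref{lem.iter}, with $\Lambda=e^{2C_L\Gamma}$, gives the first assertion. The second follows from it and Lemma \ref{lem.iid}.
\end{proof}

\begin{thebibliography}{HHMT}

\bibitem[BBJS]{BBJS} A. B\'ejar-L\'opez, A. Blaustein, P.-E. Jabin and J. Soler, \emph{Longtime and chaotic dynamics in microscopic systems with singular interactions}, arXiv:2411.08614.

\bibitem[BGV]{BGV} F. Bolley, A. Guillin and C. Villani, \emph{Quantitative concentration inequalities for empirical measures on non-compact spaces}, Probab. Theory Related Fields 137 (2007).

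\bibitem[Bou]{Bou} O. Bousquet, \emph{A Bennett concentration inequality and its application to suprema of empirical processes}, C. R. Math. Acad. Sci. Paris 334 (2002).

\bibitem[BJS]{BJS} D. Bresch, P.-E. Jabin and J. Soler, \emph{A new approach to the mean-field limit of Vlasov--Fokker--Planck equations}, Anal. PDE 18 (2025).

\bibitem[DLR]{DLR} F. Delarue, D. Lacker and K. Ramanan, \emph{From the master equation to mean field game limit theory: large deviations and concentration of measure}, Ann. Probab. 48 (2020).

\bibitem[DGR]{DGR} M. G. Delgadino, R. Gvalani and M. Rosenzweig, \emph{Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime}, arXiv:2609.02743.

\bibitem[Div]{Div} V. Divol, \emph{A short proof on the rate of convergence of the empirical measure for the Wasserstein distance}, arXiv:2101.08126.

\bibitem[DJ]{DJ} M. Duerinckx and P.-E. Jabin, \emph{Correlation estimates for Brownian particles with singular interactions}, arXiv:2510.01507.

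\bibitem[FG]{FG} N. Fournier and A. Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields 162 (2015).

\bibitem[GLM]{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e, \emph{Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems}, J. Eur. Math. Soc. 27 (2025).

\bibitem[HC]{HC} E. Hess-Childs, \emph{Large deviation principles for singular Riesz-type diffusive flows}, arXiv:2312.02904.

\bibitem[HR]{HR} E. Hess-Childs and K. Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, arXiv:2310.09654.

\bibitem[HHMT]{HHMT} J. Hoeksema, T. Holding, M. Maurelli and O. Tse, \emph{Large deviations for singularly interacting diffusions}, arXiv:2002.01295.

\bibitem[JW]{JW} P.-E. Jabin and Z. Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. 214 (2018).

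\bibitem[JZ]{JZ} J. Jackson and A. Zitridis, \emph{Concentration bounds for stochastic systems with singular kernels}, arXiv:2406.02848.

\bibitem[KV]{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986).

\bibitem[KP]{KP} A. Knowles and P. Pickl, \emph{Mean-field dynamics: singular potentials and rate of convergence}, Comm. Math. Phys. 298 (2010).

\bibitem[Mar]{Mar} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986).

\bibitem[Pey]{Pey} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018).

\bibitem[Pic]{Pic} P. Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. 97 (2011).

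\bibitem[Wan]{Wan} S. Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161.

\bibitem[Zha]{Zha} M. S. Zhang, \emph{Sharp propagation of chaos in R\'enyi divergence}, arXiv:2601.10076.

\end{thebibliography}

\end{document}
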